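\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A.\arabic{assumption}}
\newtheorem{assumptionB}{Assumption}
\renewcommand{\theassumptionB}{B.\arabic{assumptionB}}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{D_{\rm KL}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ts}{\theta^\ast}
\newcommand{\hq}{\widehat q}
\newcommand{\hxi}{\widehat\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathscr P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
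\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator{\dist}{dist}

\title{The Sharp Local Convergence Rate of Mean-Field Wasserstein\\ Gradient Flow in Latent Variable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean-field Wasserstein gradient flow of Yao and Yang computes a variational posterior by alternating an E-step with a Wasserstein proximal step. It was known to converge when the complete data potential is strongly convex, with a modulus larger than twice the missing information. We remove both hypotheses. For every smooth identifiable model with nonsingular Fisher information and every step size $\tau$, the algorithm converges locally, down to an error exponentially small in the sample size $n$. The contraction factor is arbitrarily close to the largest eigenvalue of $(\Id+n\tau I_C)^{-1}(\Id+n\tau I_S)$, where $I_C$ and $I_S$ are the complete and missing data information matrices. This factor is optimal, nonsingularity is necessary, and the result extends to the basin of attraction of a proximal EM algorithm. Under strong convexity we obtain geometric convergence with no remainder; without it, a remainder is unavoidable. In particular, Gaussian mixtures and mixtures of regressions require no lower bound on the signal-to-noise ratio.
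\end{abstract}

\tableofcontents

\section{Introduction}
Variational inference replaces a posterior distribution by its closest approximation within a tractable family. In a latent variable model, a standard choice is the mean-field family in which the parameter is independent of the latent variables. Coordinate ascent (CAVI) optimizes the two factors in turn, but its parameter update has a closed form only under conjugacy. Yao and Yang~\cite{YY} proposed to replace that update by one step of the Jordan--Kinderlehrer--Otto (JKO) scheme~\cite{JKO}. The resulting algorithm is called mean-field Wasserstein gradient flow (MF-WGF).

Their main convergence theorem~\cite[Theorem 4.4]{YY} rests on two structural hypotheses. The population complete data potential must be $\lambda$-strongly convex on the entire parameter space. Moreover, $\kappa=\lambda/\gamma$ must exceed $2$, where $\gamma$ is the operator norm of the missing data information. The first hypothesis already fails for mixtures with an unknown variance, and the second amounts to a lower bound on the signal-to-noise ratio. By contrast, the EM algorithm converges locally whenever the Fisher information is nonsingular~\cite{DLR}. Yao and Yang suggest that convexity could be localized, and that a preconditioned version of their algorithm might reach the EM threshold.

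In this paper we show that the unmodified algorithm reaches that threshold, identify its rate for every step size, and determine what survives without convexity.

\subsection{Related work}
The local rate of EM is the largest fraction of missing information~\cite{DLR}; see~\cite{BWY,CJ} for non-asymptotic analyses. Wang and Titterington~\cite{WT04,WT06} proved large-sample local convergence of conjugate variational Bayes for exponential families with missing values and for normal mixtures. There the iteration is a finite-dimensional map, which can be linearized directly.

For CAVI, geometric convergence is known under a bound on a generalized correlation~\cite{BPY}, under log-concavity~\cite{AL,LZ}, and, up to the statistical accuracy, in regular parametric models~\cite{ZY}. The closest recent result is due to Caprio, Corenflos and Power~\cite{CCP}. They prove local Wasserstein contraction, also under data augmentation, when the fixed point satisfies a transportation-information inequality whose constant dominates a smoothness constant of the update. These results do not cover JKO updates, and we assume no functional inequality for the fixed point. Wasserstein proximal coordinate methods are analyzed in~\cite{YCY} for geodesically convex objectives. Local rates for continuous-time flows with several equilibria are studied in~\cite{MR}. To our knowledge, \cite[Theorem 4.4]{YY} has remained the best guarantee for MF-WGF with latent variables.

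We borrow several ideas. Comparison along generalized geodesics comes from~\cite{AGS}. The majorization structure of MF-WGF and the linearization of its E-step around the missing information come from~\cite{YY}. Exponential Lyapunov functions and metastability are classical for small-noise diffusions~\cite{FW}.

\subsection{Contribution summary}
Let $\rho$ be the largest eigenvalue of $(\Id+n\tau I_C)^{-1}(\Id+n\tau I_S)$. Theorem~\ref{thm:main} shows that MF-WGF converges locally with a factor arbitrarily close to $\rho$, down to an error $e^{-cn}$. It assumes neither convexity nor any gap beyond nonsingular Fisher information, and it is uniform over $\tau\in(0,\infty]$. Theorem~\ref{thm:convex} removes the remainder under the convexity assumption of~\cite{YY}, with no condition on $\kappa$. Theorem~\ref{thm:basin} extends the sharp rate to the basin of attraction of proximal EM. Theorem~\ref{thm:lower} shows that $\rho$ is optimal in every model. It also shows that, without convexity, neither the remainder nor the tail condition on the initialization can be dropped in general.

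The proofs rely on two devices. The first is a metric that adds to $W_2^2$ the squared difference of the means, weighted by the missing information. In this metric one step contracts at the sharp rate. The second is a large deviation bound for a single JKO step with an arbitrary Lipschitz potential.

\subsection{Organization}
Section~\ref{sec:prelim} describes the algorithm and the assumptions. Section~\ref{sec:results} states the theorems, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:discussion} describes what remains open. The proofs are in the appendices.

\subsection{Notation}
The parameter space $\Theta\subset\mathbb R^d$ has diameter $R$ and volume $|\Theta|$, and $\ts$ is the true parameter. We write $\PP$ for the probability measures on $\Theta$ with the $2$-Wasserstein metric $W_2$. The closed ball of radius $r$ around $\ts$ is $B_r$, and the closed $W_2$-ball around $\delta_{\ts}$ is $\BB_r$. We set $\cH(q)=\int q\log q$, and $\cH(q)=\infty$ if $q$ has no density; thus $\cH\ge-\log|\Theta|$. Expectation over an observation is $\E_\ast$, while $\E$ refers to couplings and $\|\xi\|_2=(\E\|\xi\|^2)^{1/2}$. Matrix norms are operator norms, and $s+A$ means $s\,\Id+A$. Constants do not depend on $n$ or on the iteration count.

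\section{Preliminary Results and Problem Formulation}\label{sec:prelim}

\subsection{Bayesian latent variable models}
The model is a joint density $p(x,z\,|\,\theta)>0$ with $z\in\{1,\dots,K\}$, and the prior density is $\pi_\theta$. We observe $X_1,\dots,X_n$, i.i.d.\ from $p(x\,|\,\ts)$.

\begin{assumption}[regularity]\label{a:reg}
$\Theta$ is compact and convex, and $\ts$ is an interior point. The functions $\log\pi_\theta$ and $\log p(x,z\,|\,\cdot)$ are twice continuously differentiable on $\Theta$, and $\E_\ast G(X)<\infty$, where
\[
G(x)=1+\max_z\sup_{\theta\in\Theta}\Big\{\|\nabla\log p(x,z\,|\,\theta)\|+\|\nabla^2\log p(x,z\,|\,\theta)\|+\|\nabla\log p(z\,|\,x,\theta)\|^2\Big\}.
\]
\end{assumption}

\begin{assumption}[identifiability]\label{a:id}
If $\theta\ne\ts$, the laws of $X$ under $\theta$ and $\ts$ differ.
\end{assumption}

Define the observed, missing and complete data information matrices by
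\[
I_O=-\E_\ast\nabla^2\log p(X\,|\,\ts),\qquad
I_S=\E_\ast\sum_zp(z\,|\,X,\ts)\big[\nabla\log p(z\,|\,X,\ts)\big]^{\otimes2},\qquad I_C=I_O+I_S .
\]
Put $\iota=\lambda_{\min}(I_O)$, $\gamma=\lambda_{\max}(I_S)$ and $\Lambda=\lambda_{\max}(I_C)$.

\begin{assumption}[nonsingular Fisher information]\label{a:fisher}
$\iota>0$.
\end{assumption}

\noindent Assumption~\ref{a:reg} asks for one finite moment, where~\cite{YY} use sub-exponential tails and Lipschitz Hessians. Assumption~\ref{a:id} follows from their test condition. Assumption~\ref{a:fisher} follows from $\kappa>2$, because then $I_O\succeq(\lambda-\gamma)\Id$.

\subsection{The MF-WGF algorithm}
For $\mu\in\PP$, the E-step returns the weights $\Phi(\mu,x)(z)\propto\exp\{\int\log p(z\,|\,x,\theta)\dd\mu(\theta)\}$. They define the potential
\[
v_\mu(\theta)=\frac1n\sum_{i=1}^n\sum_z\Phi(\mu,X_i)(z)\log\frac{p(X_i,z\,|\,\ts)}{p(X_i,z\,|\,\theta)}-\frac1n\log\pi_\theta(\theta).
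\]
The numerator only fixes an additive constant. For a step size $\tau\in(0,\infty]$, write
\[
s=1/(n\tau)\in[0,\infty).
\]
MF-WGF is the iteration $q^{(k+1)}=(q^{(k)})^+$, where
\begin{equation}\label{eq:jko}
q^+=\argmin_{\nu\in\PP}\Big\{\int v_q\dd\nu+\frac1n\cH(\nu)+\frac s2W_2^2(\nu,q)\Big\}.
\end{equation}
This is the update of~\cite{YY} with the objective divided by $n$. The objective is lower semicontinuous on the compact space $\PP$ and strictly convex along mixtures, so $q^+$ exists and is unique. When $s=0$, it is the CAVI update $\Gamma q\propto e^{-nv_q}$.

After the latent factor is optimized out, the mean-field objective equals $n\cF_n$ up to a constant, where $\cF_n=\cE_n+\cH/n$ and
\[
\cE_n(\mu)=-\frac1n\sum_{i=1}^n\log\sum_z\exp\Big\{\int\log\frac{p(X_i,z\,|\,\theta)}{p(X_i\,|\,\ts)}\dd\mu\Big\}-\frac1n\int\log\pi_\theta\dd\mu .
\]
Throughout, $\hq$ denotes any global minimizer of $\cF_n$. Convexity of the log-sum-exp function gives the majorization
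\begin{equation}\label{eq:major}
\cE_n(\nu)\le\cE_n(\mu)+\int v_\mu\dd(\nu-\mu).
\end{equation}
The functional $\nu\mapsto\int v_q\dd\nu+\cH(\nu)/n$ equals $\KL(\nu\,\|\,\Gamma q)/n$ up to a constant. Hence, when $\cH(q)<\infty$,
\begin{equation}\label{eq:descent}
\cF_n(q^+)\le\cF_n(q),\qquad \cF_n(\Gamma q)\le\cF_n(q)-\frac1n\KL(q\,\|\,\Gamma q).
\end{equation}
In particular $\hq=\Gamma\hq=\hq^{\,+}$.

\subsection{Population quantities}
We also need the cross-covariance matrix
\[
S_n(\theta,\theta';\mu)=\frac1n\sum_{i=1}^n\operatorname{Cov}_{z\sim\Phi(\mu,X_i)}\big(\nabla\log p(z\,|\,X_i,\theta),\,\nabla\log p(z\,|\,X_i,\theta')\big).
\]
Let $U(\theta;\mu)$, $\cE(\mu)$ and $S(\theta,\theta';\mu)$ be the versions of $v_\mu(\theta)$, $\cE_n(\mu)$ and $S_n$ in which the prior is dropped and sample means are replaced by $\E_\ast$. By dominated convergence, $U,\nabla U,\nabla^2U,\cE$ and $S$ are jointly continuous. Also $S(\ts,\ts;\delta_{\ts})=I_S$.

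The function $U_\ast=U(\cdot\,;\delta_{\ts})$ is the KL divergence between the laws of $(X,Z)$ under $\ts$ and $\theta$. By Assumption~\ref{a:id}, it is positive except at $\ts$, where it vanishes. Differentiating $p(x\,|\,\theta)=\sum_zp(x,z\,|\,\theta)$ twice gives $\nabla^2U_\ast(\ts)=I_C$.

Let $\Xi_n$ be the largest of the uniform distances, over all $\theta,\theta',\mu$, between $v_\mu,\nabla v_\mu,\nabla^2v_\mu,\cE_n,S_n$ and their population versions.

\begin{lemma}\label{lem:ulln}
Under Assumption~\ref{a:reg}, $\Xi_n\to0$ almost surely. For fixed $\eta>0$, $\mathbb P(\Xi_n>\eta)=O(1/n)$ if $\E_\ast G^2<\infty$, and $\mathbb P(\Xi_n>\eta)=O(e^{-cn})$ for some $c>0$ if $G(X)$ is sub-exponential.
\end{lemma}

We say that a statement holds \emph{with high probability} (w.h.p.) if there are constants $\eta>0$ and $n_0$ such that it holds whenever $\Xi_n\le\eta$ and $n\ge n_0$. On this event all our arguments are deterministic.

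\section{Theoretical Results}\label{sec:results}

\subsection{Analysis of the MF-WGF algorithm}
The contraction factor is
\begin{equation}\label{eq:rho}
\rho=\rho(s)=\max_{\|u\|=1}\frac{s+u^TI_Su}{s+u^TI_Cu}=\lambda_{\max}\big((s+I_C)^{-1}(s+I_S)\big).
\end{equation}
It satisfies $1-\rho\ge\iota/(s+\Lambda)$, and $\rho(0)$ is the rate of the EM algorithm. For $\eps\in(0,1)$ we write $\rho_\eps=\rho+\eps(1-\rho)$. Thus $\rho_\eps$ gives up only a fraction $\eps$ of the gap $1-\rho$, however small the step size is.

\begin{theorem}[Sharp rate without convexity]\label{thm:main}
Suppose Assumptions~\ref{a:reg}--\ref{a:fisher} hold. Fix $\eps\in(0,1)$ and let $C_0=(1+6\gamma/(\eps\iota))^{1/2}$. There is $r>0$ with the following property. For every $b>0$ there is $c>0$ such that, with high probability,
\[
W_2(q^{(k)},\hq)\le\max\Big\{C_0\,\rho_\eps^k\,W_2(q^{(0)},\hq),\ e^{-cn}\Big\}
\]
simultaneously for all $\tau\in(0,\infty]$, all $k\ge0$, and all $q^{(0)}\in\PP$ with $q^{(0)}(B_r^c)\le e^{-bn}$.
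\end{theorem}

The initialization may be a point mass at a consistent estimator, or any distribution supported near $\ts$. Accuracy $n^{-a}$ is reached after $O((1+s)\log n)$ iterations. Steps of order $1/n$ therefore already match exact coordinate updates up to a constant factor in this bound. The prefactor $C_0$ reflects the fact that the matrix in~\eqref{eq:rho} need not be symmetric.

To remove the remainder we return to the convexity condition of~\cite{YY}, which we need only at $\mu=\delta_{\ts}$.

\begin{assumptionB}[strong convexity]\label{a:convex}
$\nabla^2U_\ast\succeq\lambda\,\Id$ on $\Theta$ for some $\lambda>0$.
\end{assumptionB}

\begin{theorem}[No remainder under convexity]\label{thm:convex}
Suppose Assumptions~\ref{a:reg}--\ref{a:fisher} and~\ref{a:convex} hold, and fix $\eps\in(0,1)$. Put
\[
\bar\rho=\max\Big\{\rho,\ \frac s{s+\lambda}\Big\},\qquad \bar\rho_\eps=\bar\rho+\eps(1-\bar\rho),\qquad C_0=\Big(1+\frac{6\gamma}{\eps\min\{\iota,\lambda\}}\Big)^{1/2}.
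\]
There is $r>0$ such that, with high probability, $\hq$ is unique and
\[
W_2(q^{(k)},\hq)\le C_0\,\bar\rho_\eps^{\,k}\,W_2(q^{(0)},\hq)
\]
for all $\tau\in(0,\infty]$, all $k\ge0$ and all $q^{(0)}\in\BB_r$.
\end{theorem}

No relation between $\lambda$ and $\gamma$ is required. If $\lambda\ge\iota$, then $\bar\rho=\rho$ for every step size, since a bottom eigenvector of $I_O$ in~\eqref{eq:rho} gives $\rho\ge s/(s+\iota)$. This covers every model in which $U_\ast$ is quadratic. We also have $\bar\rho=\rho$ whenever $s\le\lambda\rho(0)$, because $\rho(s)$ is nondecreasing.

The rate improves on~\cite{YY} also in the range $\kappa>2$. As $n\to\infty$ with $s$ fixed, their factor for the \emph{squared} distance tends to
\[
1-\frac{(\kappa-2)(3\kappa+2)}{4\kappa^2+\kappa-2+2(3\kappa+2)s/\gamma}\ \ge\ 1-\frac{\kappa-2}{\kappa+2s/\gamma}\ >\ \frac{s+\gamma}{s+\lambda}\ \ge\ \bar\rho ,
\]
whereas ours for the squared distance is $\bar\rho^{\,2}$. At $\tau=\infty$ their factor is never below $1/4$, while $\bar\rho^{\,2}\le\kappa^{-2}$.

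\subsection{Basin of attraction}
We now fix $s$, so that $\tau=1/(ns)$, and define
\[
\Prox_s(x;\theta)=\argmin_{y\in\Theta}\Big\{U(y;\delta_\theta)+\frac s2\|x-y\|^2\Big\}.
\]
The population \emph{proximal EM} iteration is $\theta^{k+1}\in\Prox_s(\theta^k;\theta^k)$. For $s=0$ it is the usual population EM algorithm.

\begin{theorem}[Basin of attraction]\label{thm:basin}
Suppose Assumptions~\ref{a:reg}--\ref{a:fisher} hold, and fix $s\ge0$ and $\eps\in(0,1)$. In each of the following cases there are $r,C,c>0$ such that, with high probability,
\[
W_2(q^{(k)},\hq)\le\max\{C\rho_\eps^k,\ e^{-cn}\}\qquad\text{for all }k\ge0 .
\]
\begin{itemize}
\item[(a)] The proximal EM sequence started at a given $\theta^0\in\Theta$ is uniquely defined and converges to $\ts$, and $q^{(0)}$ is supported within distance $r$ of $\theta^0$.
\item[(b)] The only point with $x\in\Prox_s(x;\ts)$ is $x=\ts$, and $q^{(0)}\in\BB_r$.
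\end{itemize}
\end{theorem}

The condition in (b) holds for every $s$ if $U_\ast$ has no other stationary point on $\Theta$, in particular under Assumption~\ref{a:convex}. In an arbitrary model it holds for all sufficiently large steps, namely when $s<\inf_{x\ne\ts}2U_\ast(x)/\|x-\ts\|^2$. This infimum is positive because $I_C\succ0$.

\subsection{Optimality}
\begin{theorem}[Lower bounds]\label{thm:lower}
Suppose Assumptions~\ref{a:reg} and~\ref{a:id} hold.
\begin{itemize}
\item[(a)] Fix $s\ge0$ with $s+I_C\succ0$. Let $u$ be a unit eigenvector of $(s+I_C)^{-1}(s+I_S)$ for the eigenvalue $\rho$, and let $q^{(0)}=\delta_{\ts+tu}$. Almost surely, for every $k$,
\[
\lim_{t\downarrow0}\ \lim_{n\to\infty}\ \frac{W_2(q^{(k)},\hq)}{W_2(q^{(0)},\hq)}=\rho^k .
\]
\item[(b)] Suppose $U_\ast$ has an interior local minimizer $\theta^\dagger\ne\ts$ with $\nabla^2U_\ast(\theta^\dagger)\succ0$. For every sufficiently large fixed $s$ there are a density $\nu$ and constants $\alpha_0,b,c>0$ such that the following holds with high probability. For every $\alpha\in[e^{-bn},\alpha_0]$, the initialization $q^{(0)}=(1-\alpha)\hq+\alpha\nu$ satisfies
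\[
W_2(q^{(0)},\hq)\le R\sqrt\alpha\qquad\text{and}\qquad W_2(q^{(k)},\hq)\ge c\sqrt\alpha\quad\text{for all }k\le e^{bn}.
\]
\end{itemize}
\end{theorem}

By (a), no factor smaller than $\rho$ can appear in the preceding theorems, whatever the constant prefactor. If $I_O$ is singular, then $\rho=1$, so Assumption~\ref{a:fisher} is necessary for a geometric rate independent of $n$.

Part (b) with a small constant $\alpha$ shows that closeness in $W_2$ does not suffice without convexity: the iterates can stall for exponentially many steps. With $\alpha=e^{-bn}$, the initialization has exponentially small tails, as Theorem~\ref{thm:main} requires. Hence an exponentially small remainder is needed in that theorem. In particular, the conclusion of~\cite[Theorem 4.4]{YY} does not extend unchanged to locally convex potentials.

\section{Examples}\label{sec:examples}
In the Gaussian models below, $I_O$ is the covariance matrix of the score. We take any prior with a twice continuously differentiable log-density.

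\subsection{Gaussian mixture model}
Let $X\sim\sum_zw_z\,\mathcal N(m_z,\sigma^2\Id)$ with known $w_z>0$ and $\sigma$, and $\theta=(m_1,\dots,m_K)$. Let $\Theta$ be a compact convex neighborhood of $\ts$ containing no other relabeling of $\ts$.

\begin{corollary}
If the true centers are distinct, Theorem~\ref{thm:convex} holds with $\bar\rho=\rho<1$, on an event of probability $1-O(e^{-cn})$.
\end{corollary}
\begin{proof}
Here $G(x)\le C(1+\|x\|^2)$ is sub-exponential. Exponentials $x\mapsto e^{\langle m,x\rangle}$ with distinct $m$ are linearly independent over the polynomials. This gives identifiability. It also shows that no nontrivial linear combination of the score coordinates vanishes, so $\iota>0$. Finally, $U_\ast(\theta)=\sum_zw_z\|m_z-m_z^\ast\|^2/(2\sigma^2)$, so $\lambda=\lambda_{\min}(I_C)\ge\iota$.
\end{proof}

The corresponding result~\cite[Corollary 6.2]{YY} requires the minimum separation divided by $\sigma$ to exceed a constant depending on $w$ and $K$.

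\subsection{Mixture of regression}
Let $y=ZX^T\theta+\sigma e$, where $Z$ is a uniform sign, $X\sim\mathcal N(0,\Id)$ and $e\sim\mathcal N(0,1)$ are independent. Let $\Theta$ be a compact convex neighborhood of $\ts$ not containing $-\ts$.

\begin{corollary}
For every $\ts\ne0$ and $\sigma>0$, Theorem~\ref{thm:convex} holds on an event of probability $1-O(1/n)$, with
\[
\bar\rho=\rho=\frac{s+\gamma}{s+\sigma^{-2}}<1,\qquad \gamma=\sigma^{-4}\,\Big\|\E_\ast\big[y^2\operatorname{sech}^2(yX^T\ts/\sigma^2)\,XX^T\big]\Big\| .
\]
\end{corollary}
\begin{proof}
$G$ is bounded by a polynomial in $(X,y)$. The law of $y$ given $X$ determines $|X^T\theta|$, which gives identifiability. The score is $\sigma^{-2}X\{y\tanh(yX^T\ts/\sigma^2)-X^T\ts\}$. Its scalar factor is almost surely nonzero, so $\iota>0$. Finally, $U_\ast(\theta)=\|\theta-\ts\|^2/(2\sigma^2)$, and the conditional variance of $Z$ is $\operatorname{sech}^2(yX^T\ts/\sigma^2)$.
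\end{proof}

In~\cite[Corollary 6.3]{YY} the ratio $\|\ts\|/\sigma$ must exceed about $1.8\times10^7$, a threshold lowered there to about $10$ by Monte Carlo integration. Their simulations use ratios of about $0.9$ and $1.8$, and the corollary covers both.

\subsection{A model with a spurious minimum}
Let $Z$ be a uniform sign and $X\,|\,Z\sim\mathcal N(Zg(\theta),\Id)$ in $\mathbb R^2$, with $g(\theta)=(10+\theta,\,3\sin\theta)$, $\Theta=[-5,5]$ and $\ts=0$. The model is identifiable and its score is not identically zero, so Assumptions~\ref{a:reg}--\ref{a:fisher} hold. Here $U_\ast(\theta)=(\theta^2+9\sin^2\theta)/2$. On $[3\pi/4,\pi]$ we have $U_\ast''\ge1$, and $U_\ast'$ changes sign. Thus both Theorem~\ref{thm:main} and Theorem~\ref{thm:lower}(b) apply.

\section{Discussion}\label{sec:discussion}
The local convergence of MF-WGF is governed by the same two information matrices as that of EM, and the step size enters only through the shift $s$ in~\eqref{eq:rho}. Some questions remain. In a strongly convex model with $\lambda<\iota$ and small steps, $\bar\rho$ may exceed $\rho$. We then prove the factor $\rho$ down to accuracy $e^{-cn}$, but only the factor $\bar\rho$ beyond that accuracy. In addition, the dimension is fixed, and our radii and sample size thresholds come from compactness, whereas those in~\cite{YY} are explicit. Finally, as in their theorem, each JKO step is assumed to be solved exactly.

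\begin{thebibliography}{99}\small
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2nd edition, 2008.
\bibitem{AL} M. Arnese and D. Lacker. Convergence of coordinate ascent variational inference for log-concave measures via optimal transport. arXiv:2404.08792, 2024.
\bibitem{BWY} S. Balakrishnan, M. J. Wainwright and B. Yu. Statistical guarantees for the EM algorithm: from population to sample-based analysis. \emph{Ann. Statist.}, 45:77--120, 2017.
\bibitem{BPY} A. Bhattacharya, D. Pati and Y. Yang. On the convergence of coordinate ascent variational inference. \emph{Ann. Statist.}, 2025.
\bibitem{CCP} R. Caprio, A. Corenflos and S. Power. Wasserstein contraction of coordinate ascent variational inference. arXiv:2605.30253, 2026.
\bibitem{CJ} R. Caprio and A. M. Johansen. Fast convergence of the Expectation Maximization algorithm under a logarithmic Sobolev inequality. arXiv:2407.17949, 2024.
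\bibitem{DLR} A. P. Dempster, N. M. Laird and D. B. Rubin. Maximum likelihood from incomplete data via the EM algorithm. \emph{J. Roy. Statist. Soc. B}, 39:1--38, 1977.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, 3rd edition, 2012.
\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto. The variational formulation of the Fokker--Planck equation. \emph{SIAM J. Math. Anal.}, 29:1--17, 1998.
\bibitem{LZ} H. Lavenant and G. Zanella. Convergence rate of random scan coordinate ascent variational inference under log-concavity. arXiv:2406.07292, 2024.
\bibitem{MR} P. Monmarch\'e and J. Reygner. Local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations with multiple stationary solutions. \emph{Probab. Theory Related Fields}, 2025.
\bibitem{WT04} B. Wang and D. M. Titterington. Convergence and asymptotic normality of variational Bayesian approximations for exponential family models with missing values. In \emph{Uncertainty in Artificial Intelligence}, 2004.
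\bibitem{WT06} B. Wang and D. M. Titterington. Convergence properties of a general algorithm for calculating variational Bayesian estimates for a normal mixture model. \emph{Bayesian Anal.}, 1:625--650, 2006.
\bibitem{YCY} R. Yao, X. Chen and Y. Yang. Wasserstein proximal coordinate gradient algorithms. \emph{J. Mach. Learn. Res.}, 25, 2024.
\bibitem{YY} R. Yao and Y. Yang. Mean-field variational inference via Wasserstein gradient flow. arXiv:2207.08074, 2022.
\bibitem{ZY} Y. Zhang and Y. Yang. Bayesian model selection via mean-field variational approximation. arXiv:2312.10607, 2023.
\end{thebibliography}

\newpage
\appendix
\begin{center}{\bf\Large Supplementary Materials: Appendix}\end{center}

\section{Technical results and proofs}
This appendix uses only Assumptions~\ref{a:reg} and~\ref{a:id}. Put $L=\E_\ast G+1$. Then $\|\nabla U\|$ and $\|\nabla^2U\|$ are at most $L$, and w.h.p.\ so are $\|\nabla v_\mu\|$ and $\|\nabla^2v_\mu\|$ for every $\mu$.

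\subsection{Uniform estimates}
\begin{proof}[Proof of Lemma~\ref{lem:ulln}]
Up to an $O(1/n)$ term from the prior, each entry of each quantity in $\Xi_n$ is a sample mean of a function $f(X_i,\omega)$. This function is continuous in $\omega=(\theta,\theta',\mu)$, which ranges over a compact metric space, and $|f|\le(1+R)G$. By dominated convergence, every $\omega$ has a neighborhood over which $\E_\ast[\sup f-\inf f]$ is as small as we wish. Take a finite subcover. It remains to control finitely many sample means of functions bounded by $(1+R)G$. The strong law, Chebyshev's inequality and Bernstein's inequality give the three claims.
\end{proof}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] For every $\delta>0$ there is $r>0$ such that w.h.p., for all $\mu\in\BB_r$, the function $v_\mu-U_\ast$ and its first two derivatives are bounded by $\delta$ on $\Theta$.
\item[(ii)] For every $r>0$ there is $\eta>0$ such that w.h.p.\ $\cF_n(q)\le\cF_n(\hq)+\eta$ implies $q\in\BB_r$. In particular, $\hq\in\BB_r$.
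\item[(iii)] For every $a>0$ there are $r,c>0$ such that w.h.p.\ $(\Gamma\mu)(B_a^c)\le e^{-cn}$ for all $\mu\in\BB_r$. In particular, $\hq(B_a^c)\le e^{-cn}$.
\item[(iv)] For every $\delta>0$ there is $r>0$ such that the following holds w.h.p. If $q\in\BB_r$, $\xi\sim q$, $\hxi\sim\hq$, $D=\xi-\hxi$, and $E$ is any square integrable random vector, then
\[
\Big|\E\big\langle\nabla v_q(\hxi)-\nabla v_{\hq}(\hxi),E\big\rangle+\langle\E E,\,I_S\,\E D\rangle\Big|\le\delta\,\|D\|_2\|E\|_2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from the uniform continuity of $U$, $\nabla U$ and $\nabla^2U$.

(ii) Jensen's inequality gives $\sum_z\exp\{\int\log p(z\,|\,x,\theta)\dd\mu\}\le1$. Therefore
\[
\cE(\mu)\ge\int\KL\big(p(\cdot\,|\,\ts)\,\|\,p(\cdot\,|\,\theta)\big)\dd\mu(\theta),
\]
where the divergence is between the laws of $X$. So the continuous functional $\cE$ is positive except at $\delta_{\ts}$, where it vanishes. By compactness, $\cE\ge4\eta$ outside $\BB_r$ for some $\eta>0$. The uniform distribution on a small fixed ball around $\ts$ has $\cE\le\eta$. Thus w.h.p.\ $\cF_n(\hq)<2\eta$, while $\cF_n>3\eta$ outside $\BB_r$.

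(iii) Choose $\eta>0$ with $U_\ast\ge4\eta$ outside $B_a$, and use (i) with $\delta=\eta$. Then
\[
(\Gamma\mu)(B_a^c)\le\frac{|\Theta|\,e^{-3n\eta}}{|\{U_\ast\le\eta\}|\,e^{-2n\eta}} .
\]
The claim for $\hq=\Gamma\hq$ follows from (ii).

(iv) We may assume $\hq\in\BB_r$. The law $\mu_t$ of $\hxi+tD$ then lies in $\BB_r$ for $t\in[0,1]$. Differentiating the weights $\Phi(\mu_t,X_i)$ gives
\[
\frac{\rm d}{{\rm d}t}\nabla v_{\mu_t}(\theta)=-\E\big[S_n(\theta,\hxi+tD;\mu_t)\,D\big].
\]
Here we used that $\nabla\log p(x,z\,|\,\theta)-\nabla\log p(z\,|\,x,\theta)$ does not depend on $z$. Let $(\hxi',D')$ be an independent copy of $(\hxi,D)$. The quantity to be bounded is
\[
\int_0^1\E\Big\langle E,\ \big\{I_S-S_n(\hxi,\hxi'+tD';\mu_t)\big\}D'\Big\rangle\dd t .
\]
By the Cauchy--Schwarz inequality, its absolute value is at most $\|D\|_2\|E\|_2$ times
\[
\Xi_n+\sup_{\mu,\nu\in\BB_r}\Big(\iint\|S(\theta,\theta';\mu)-I_S\|^2\dd\nu(\theta)\dd\mu(\theta')\Big)^{1/2}.
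\]
The supremum tends to $0$ as $r\to0$, since $S$ is bounded and continuous.
\end{proof}

\subsection{Comparison along generalized geodesics}
We use the convexity of entropy along generalized geodesics~\cite[Proposition 9.3.9]{AGS} in the following form. Given $\mu,\nu_0,\nu_1\in\PP$ with $\cH(\nu_0),\cH(\nu_1)<\infty$, there is a triple $(\xi,\zeta_0,\zeta_1)$ with these marginals such that $(\xi,\zeta_0)$ and $(\xi,\zeta_1)$ are optimal couplings and
\begin{equation}\label{eq:gg}
\cH\big({\rm Law}((1-t)\zeta_0+t\zeta_1)\big)\le(1-t)\cH(\nu_0)+t\cH(\nu_1),\qquad t\in[0,1].
\end{equation}
The cited result gives this when $\cH(\mu)<\infty$. For general $\mu$, approximate it by such measures and take a weak limit of the triples. Optimality is preserved in the limit, and $\cH$ is lower semicontinuous.

For $q\in\PP$, apply this to $(q,q^+,\hq)$, call the triple $(\xi,\xi^+,\hxi)$, and set
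\begin{equation}\label{eq:DE}
D=\xi-\hxi,\qquad E=\xi^+-\hxi,\qquad\text{so that}\quad\|D\|_2=W_2(q,\hq),\quad\|E\|_2\ge W_2(q^+,\hq).
\end{equation}

\begin{lemma}\label{lem:key}
With high probability, for every $q\in\PP$ and $s\ge0$,
\begin{gather}
s\|E\|_2^2+\E\big\langle\nabla v_q(\xi^+)-\nabla v_{\hq}(\hxi),E\big\rangle\le s\,\E\langle D,E\rangle,\label{eq:key}\\
\cF_n(q^+)-\cF_n(\hq)\le2L\|E\|_2+\frac s2\big\{W_2^2(q,\hq)-W_2^2(q^+,\hq)\big\}.\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
Use the law of $\xi^+-tE$ as a competitor in~\eqref{eq:jko}. Bound its entropy by~\eqref{eq:gg} and its squared distance to $q$ by $\|\xi^+-tE-\xi\|_2^2$. Both bounds are equalities at $t=0$. Letting $t\downarrow0$ and using $\xi-\xi^+=D-E$, we obtain
\begin{equation}\label{eq:first}
\frac1n\{\cH(q^+)-\cH(\hq)\}+\E\langle\nabla v_q(\xi^+),E\rangle\le s\,\E\langle D-E,E\rangle .
\end{equation}
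The measure $\hq$ minimizes $\int v_{\hq}\dd\nu+\cH(\nu)/n$. The competitor $\hxi+tE$ gives in the same way
\[
\frac1n\{\cH(q^+)-\cH(\hq)\}+\E\langle\nabla v_{\hq}(\hxi),E\rangle\ge0 .
\]
Subtracting this from~\eqref{eq:first} proves~\eqref{eq:key}. Next, \eqref{eq:major} gives $\cE_n(q^+)-\cE_n(\hq)\le L\|E\|_2$. Add this to~\eqref{eq:first} and use $2\,\E\langle D-E,E\rangle\le\|D\|_2^2-\|E\|_2^2$ to get~\eqref{eq:energy}.
\end{proof}

\subsection{Large deviations of one JKO step}
The next lemma says that, apart from an exponentially small mass, each particle takes an almost optimal Euclidean proximal step.

\begin{lemma}\label{lem:ld}
Let $w$ be $L$-Lipschitz on $\Theta$, let $\beta>0$, and suppose $\sup_\Theta|v_q-w|\le\beta$. Define
\[
e(x)=\min_{y\in\Theta}\Big\{w(y)+\frac s2\|x-y\|^2\Big\},\qquad g(x,y)=w(y)+\frac s2\|x-y\|^2-e(x).
\]
Then every optimal coupling $(\xi,\xi^+)$ of $(q,q^+)$ satisfies
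\[
\mathbb P\big(g(\xi,\xi^+)\ge4\beta\big)\le2t^{-d}e^{-n\beta},\qquad t=\min\Big\{1,\frac{\beta}{R(L+sR)}\Big\}.
\]
\end{lemma}

\begin{proof}
Call the event $A$ and suppose $p=\mathbb P(A)>0$. Let $y(x)$ be a measurable minimizer in the definition of $e(x)$. Let $V$ be uniform on $\Theta$ and independent of $(\xi,\xi^+)$, and put $\zeta=(1-t)y(\xi)+tV\in\Theta$. Since $g(x,\cdot)$ is $(L+sR)$-Lipschitz, $g(\xi,\zeta)\le\beta$. Therefore, on $A$,
\[
v_q(\zeta)+\frac s2\|\xi-\zeta\|^2\le e(\xi)+2\beta\le v_q(\xi^+)+\frac s2\|\xi-\xi^+\|^2-\beta .
\]
Let $\nu_0$ and $\nu_1$ be the conditional densities of $\xi^+$ and $\zeta$ given $A$. Then $p\nu_0\le q^+$ and $\nu_1\le(t^d|\Theta|)^{-1}$.

On $A$, replace $\xi^+$ by $\zeta$ according to an independent fair coin. The new law is $q'=q^++\frac p2(\nu_1-\nu_0)$, and the sum of the potential and transport terms in~\eqref{eq:jko} decreases by at least $p\beta/2$. By convexity of $u\log u$,
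\[
\cH(q')-\cH(q^+)\le\frac p2\int(\nu_1-\nu_0)\log q'.
\]
Jensen's inequality gives $\int\nu_1\log q'\le\log\int\nu_1q'\le-\log(t^d|\Theta|)$. Since $q'\ge p\nu_0/2$, we also have $\int\nu_0\log q'\ge\log(p/2)-\log|\Theta|$. The optimality of $q^+$ now forces
\[
0\le-\beta+\frac1n\log\frac2{p\,t^d},
\]
which is the claim.
\end{proof}

\begin{lemma}\label{lem:track}
Let $J\subset[0,\infty)$ and $\cK\subset\Theta$ be compact, let $\theta\in\Theta$, and put $\cK^+=\bigcup_{s\in J,\,x\in\cK}\Prox_s(x;\theta)$. Then $\cK^+$ is compact. For every $u>0$ there are $u',c>0$ such that the following hold w.h.p., for all $s\in J$ and all $q$ with $W_2(q,\delta_\theta)\le u'$.
\begin{itemize}
\item[(i)] $q^+\big(\dist(\cdot,\cK^+)>u\big)\le q\big(\dist(\cdot,\cK)>u'\big)+e^{-cn}$.
\item[(ii)] If $\cK^+$ lies in the interior of $\cK$, then $q^+(\cK^c)\le q(\cK^c)+e^{-cn}$.
\item[(iii)] If $\cK=\{\theta\}$ and $\cK^+=\{\theta^+\}$, then $W_2(q^+,\delta_{\theta^+})\le u$.
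\end{itemize}
\end{lemma}

\begin{proof}
Take $w=U(\cdot\,;\delta_\theta)$ in Lemma~\ref{lem:ld}. The function $g\ge0$ is jointly continuous in $(s,x,y)$, and it vanishes exactly when $y\in\Prox_s(x;\theta)$. Hence $\cK^+$ is compact. By compactness there are $\beta,u'>0$ such that $g\ge4\beta$ whenever $s\in J$, $\dist(x,\cK)\le u'$ and $\dist(y,\cK^+)\ge u$. After decreasing $u'$, w.h.p.\ $\sup|v_q-w|\le\beta$ for all the measures $q$ under consideration. Lemma~\ref{lem:ld} gives (i).

For (ii), apply (i) with $u$ so small that the $u$-neighborhood of $\cK^+$ lies in $\cK$. For (iii), apply (i) with $u/2$, and let $u''$ be the resulting radius. By Markov's inequality,
\[
W_2^2(q^+,\delta_{\theta^+})\le u^2/4+R^2\big\{W_2^2(q,\delta_\theta)/(u'')^2+e^{-cn}\big\}.
\]
This is at most $u^2$ for small $u'$ and large $n$.
\end{proof}

\section{Proof of main theorems}

\subsection{One-step contraction}\label{sec:onestep}
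Assume~\ref{a:reg}--\ref{a:fisher} and fix $\eps\in(0,1)$. Set $\delta=\eps\iota/6$ for Theorem~\ref{thm:main}, and $\delta=\eps\min\{\iota,\lambda\}/6$ for Theorem~\ref{thm:convex}. In both cases $C_0=(1+\gamma/\delta)^{1/2}$. For a unit vector $u$,
\[
1-\frac{s+2\delta+u^TI_Su}{s-\delta+u^TI_Cu}=\frac{u^TI_Ou-3\delta}{s-\delta+u^TI_Cu}\ge\Big(1-\frac\eps2\Big)(1-\rho).
\]
Consequently,
\begin{equation}\label{eq:pencil}
s+2\delta+I_S\preceq\rho_{\eps/2}\,(s-\delta+I_C).
\end{equation}
Under Assumption~\ref{a:convex}, the same computation gives
\begin{equation}\label{eq:pencil2}
s+2\delta\le\bar\rho_\eps\,(s-\delta+\lambda).
\end{equation}
Choose $a>0$ such that $B_a$ lies in the interior of $\Theta$ and $\|\nabla^2U_\ast-I_C\|\le\delta/2$ on $B_a$. In particular, $\nabla^2U_\ast\succeq(\iota/2)\Id$ on $B_a$.

For a random vector $Y$ and a measure $q$, define
\[
\|Y\|_\ast^2=\|Y\|_2^2+\frac{\langle\E Y,I_S\,\E Y\rangle}{s+\delta},\qquad
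N(q)^2=W_2^2(q,\hq)+\frac{\langle m_q,I_Sm_q\rangle}{s+\delta},\qquad m_q=\int\theta\dd(q-\hq).
\]
Then $W_2(q,\hq)\le N(q)\le C_0W_2(q,\hq)$ and $\|Y\|_2\le\|Y\|_\ast\le C_0\|Y\|_2$. The mean of a difference does not depend on the coupling. So the vectors in~\eqref{eq:DE} satisfy
\[
\|D\|_\ast=N(q),\qquad\|E\|_\ast\ge N(q^+).
\]

\begin{lemma}\label{lem:step}
There are $r_1,C>0$ such that the following hold w.h.p., for all $s\ge0$ and $q\in\BB_{r_1}$.
\begin{itemize}
\item[(i)] $\|E\|_\ast\le\max\big\{\rho_\eps N(q),\ C\big(q^+(B_a^c)+\hq(B_a^c)\big)^{1/2}\big\}$.
\item[(ii)] Under Assumption~\ref{a:convex}, $\|E\|_\ast\le\bar\rho_\eps N(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $r_1$ so that Lemma~\ref{lem:basic}(i) holds with $\delta/2$ and Lemma~\ref{lem:basic}(iv) holds with $\delta$. We may also assume $\hq\in\BB_{r_1}$. Put
\[
Q=s\|E\|_2^2+\E\big\langle\nabla v_q(\xi^+)-\nabla v_q(\hxi),E\big\rangle .
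\]
By~\eqref{eq:key}, Lemma~\ref{lem:basic}(iv) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Q}
Q\le(s+\delta)\|D\|_2\|E\|_2+\langle\E E,I_S\,\E D\rangle\le(s+\delta)\,N(q)\,\|E\|_\ast .
\end{equation}
Let $F$ be the event that $\xi^+$ or $\hxi$ lies outside $B_a$. Its probability $p$ is at most $q^+(B_a^c)+\hq(B_a^c)$. On $F^c$, the segment joining the two points lies in $B_a$, so
\begin{equation}\label{eq:near}
\big\langle\nabla v_q(\xi^+)-\nabla v_q(\hxi),E\big\rangle\ge E^T(I_C-\delta)E .
\end{equation}

(i) On $F$, inequality~\eqref{eq:near} fails by at most $L'=(L+\Lambda)R^2$. Jensen's inequality and~\eqref{eq:pencil} give
\[
(s+\delta)\|E\|_\ast^2\le\E\big[E^T(s+\delta+I_S)E\big]\le\rho_{\eps/2}\,\E\big[E^T(s-\delta+I_C)E\big]\le\rho_{\eps/2}\,(Q+L'p).
\]
With~\eqref{eq:Q}, this becomes
\[
\|E\|_\ast^2\le\rho_{\eps/2}\,N(q)\|E\|_\ast+\frac{L'p}{s+\delta}.
\]
If $\|E\|_\ast>\rho_\eps N(q)$, it follows that $(1-\rho_{\eps/2}/\rho_\eps)\|E\|_\ast^2\le L'p/(s+\delta)$. Moreover,
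\[
1-\frac{\rho_{\eps/2}}{\rho_\eps}\ge\frac\eps2(1-\rho)\ge\frac{\eps\iota}{2(s+\Lambda)},\qquad\frac{s+\Lambda}{s+\delta}\le\frac\Lambda\delta .
\]
This proves (i) with $C^2=2L'\Lambda/(\eps\iota\delta)$, which does not depend on $s$.

(ii) Now $\nabla^2v_q\succeq(\lambda-\delta)\Id$ on all of $\Theta$. In particular $Q\ge(s+\delta)\|E\|_2^2$, and~\eqref{eq:Q} gives $\|E\|_2\le C_0^2\,W_2(q,\hq)$. Thus $q^+\in\BB_{(2C_0^2+1)r_1}$. By Markov's inequality, we can decrease $r_1$ so that $3\gamma\sqrt p\le\delta$.

Split $E$ into $E_1=E1_{F^c}$ and $E_2=E1_F$. Since $\|\E E_2\|\le\sqrt p\,\|E\|_2$,
\[
\langle\E E,I_S\,\E E\rangle\le\langle\E E_1,I_S\,\E E_1\rangle+3\gamma\sqrt p\,\|E\|_2^2\le\E[E_1^TI_SE_1]+\delta\|E\|_2^2 .
\]
Using~\eqref{eq:pencil}, \eqref{eq:pencil2}, \eqref{eq:near}, and the convexity of $v_q$ on the event $F$, we get
\begin{align*}
(s+\delta)\|E\|_\ast^2&\le\E\big[E_1^T(s+2\delta+I_S)E_1\big]+(s+2\delta)\|E_2\|_2^2\\
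&\le\bar\rho_\eps\Big\{\E\big[E_1^T(s-\delta+I_C)E_1\big]+(s-\delta+\lambda)\|E_2\|_2^2\Big\}\le\bar\rho_\eps\,Q .
\end{align*}
Together with~\eqref{eq:Q}, this proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}
Take $r=r_1/(2C_0+1)$, so that w.h.p.\ every minimizer $\hq$ lies in $\BB_r$. Suppose $q^{(0)},\dots,q^{(k-1)}\in\BB_{r_1}$. Lemma~\ref{lem:step}(ii) gives
\[
W_2(q^{(k)},\hq)\le N(q^{(k)})\le\bar\rho_\eps^{\,k}N(q^{(0)})\le C_0\,\bar\rho_\eps^{\,k}\,W_2(q^{(0)},\hq)\le2C_0r .
\]
Hence $q^{(k)}\in\BB_{r_1}$, and the bound follows by induction. Any other minimizer is a fixed point in $\BB_r$, so it equals $\hq$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
To use Lemma~\ref{lem:step}(i), we must control the mass outside $B_a$. We first do so over a finite time horizon.

\begin{lemma}\label{lem:loc}
There are $r_1,r_2,c_1,C_1>0$ such that the following holds w.h.p., for all $s\ge0$ and $k\ge1$. If $q^{(0)},\dots,q^{(k-1)}\in\BB_{r_1}$, then
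\[
q^{(k)}(B_a^c)\le C_1\,e^{C_1k/(1+s)}\big\{q^{(0)}(B_{r_2}^c)+e^{-c_1n}\big\}.
\]
\end{lemma}

\begin{proof}
\emph{Small steps.} Write $y=\theta-\ts$ and $\alpha=\iota/16$, and define
\[
\phi(\theta)=f(\|y\|^2),\qquad f(u)=\frac1{\alpha n}\log\big(1+e^{\alpha n(u-a^2/4)}\big).
\]
Then $\phi$ is convex, $0<f'<1$, and $0<f''\le\alpha nf'$. Since $\nabla\phi=2f'y$, for small $t>0$ the map $\Id-t\nabla\phi$ is injective and sends $\Theta$ into itself. It changes the entropy of $q^+$ by $-\int\log\det(\Id-t\nabla^2\phi)\dd q^+$.

Use the image of $q^+$ under this map as a competitor in~\eqref{eq:jko}, and let $t\downarrow0$. For an optimal coupling $(\xi,\xi^+)$, the convexity of $\phi$ then gives
\begin{equation}\label{eq:drift}
s\int\phi\dd(q^+-q)\le s\,\E\langle\xi^+-\xi,\nabla\phi(\xi^+)\rangle\le\int\mathcal L\phi\dd q^+,
\end{equation}
where
\[
\mathcal L\phi=\frac1n\Delta\phi-\langle\nabla v_q,\nabla\phi\rangle\le2f'\Big\{\frac dn+\frac\iota8\|y\|^2-\langle y,\nabla v_q\rangle\Big\}.
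\]
Choose $r_1$ so that $\|\nabla v_q-\nabla U_\ast\|\le\iota a/16$ for $q\in\BB_{r_1}$. The expression in braces is bounded on $\Theta$, and there are three regions.
\begin{itemize}
\item If $\|y\|\le a/4$, both $f'$ and $\phi$ are at most $e^{-c'n}$ for large $n$, with $c'=3\alpha a^2/16$.
\item If $a/4\le\|y\|\le a$, then $\langle y,\nabla v_q\rangle\ge\iota\|y\|^2/4$, so $\mathcal L\phi\le0$ for large $n$.
\item If $\|y\|\ge a$, then $\phi\ge3a^2/4$.
\end{itemize}
Hence $\mathcal L\phi\le C'(\phi+e^{-c'n})$ on $\Theta$ for some $C'\ge1$.

Put $\psi_j=\int\phi\dd q^{(j)}+e^{-c'n}$. By~\eqref{eq:drift}, $s(\psi_{j+1}-\psi_j)\le C'\psi_{j+1}$ for $j<k$. If $s\ge s_0:=2C'$, this gives $\psi_k\le e^{2C'k/s}\psi_0$. Finally,
\[
q^{(k)}(B_a^c)\le\frac{4\psi_k}{3a^2},\qquad\psi_0\le(R^2+1)\,q^{(0)}(B_{a/4}^c)+2e^{-c'n}.
\]
This proves the claim for $s\ge s_0$, provided $r_2\le a/4$.

\emph{Large steps.} Choose $\eta>0$ so that $\cS=\{U_\ast\le\eta\}$ is contained in $B_a$. Let $x\in\cS$, $s\le s_0$ and $y\in\Prox_s(x;\ts)$. If $x=\ts$, then $y=\ts$. Otherwise $x$ is an interior point of $\Theta$ with $\nabla U_\ast(x)\ne0$, so $U_\ast(y)<U_\ast(x)$. In both cases $y$ lies in the interior of $\cS$.

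Apply Lemma~\ref{lem:track}(ii) with $J=[0,s_0]$, $\theta=\ts$ and $\cK=\cS$. After decreasing $r_1$, it gives
\[
q^{(k)}(B_a^c)\le q^{(k)}(\cS^c)\le q^{(0)}(\cS^c)+ke^{-cn}.
\]
Take $r_2$ with $B_{r_2}\subset\cS$, and use $k\le(1+s_0)e^{k/(1+s)}$.
\end{proof}

Now choose $r_1$ small enough for Lemmas~\ref{lem:step}, \ref{lem:loc} and~\ref{lem:basic}(iii), and put $r=\min\{r_2,\,r_1/(3C_0+1)\}$. These choices do not depend on $b$. With high probability $\hq\in\BB_r$ and $q^{(0)}\in\BB_{2r}$, so $N(q^{(0)})\le3C_0r$. Let $E_k$ be the vector in~\eqref{eq:DE} for $q=q^{(k)}$. Below, $c_2,c_3,\dots$ are positive constants that do not depend on $s$ or $q^{(0)}$.

\smallskip\noindent{\bf Step 1: a finite horizon.}
Let $b'=\min\{b,c_1\}$ and $m=\lfloor b'n(1+s)/(4C_1)\rfloor$. Suppose $k<2m$ and $q^{(0)},\dots,q^{(k)}\in\BB_{r_1}$. Lemma~\ref{lem:loc} gives $q^{(k+1)}(B_a^c)\le2C_1e^{-b'n/2}$. By Lemmas~\ref{lem:basic}(iii) and~\ref{lem:step}(i),
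\begin{equation}\label{eq:rec}
N(q^{(k+1)})\le\|E_k\|_\ast\le\max\big\{\rho_\eps N(q^{(k)}),\ e^{-c_2n}\big\}.
\end{equation}
Inductively, $N(q^{(k+1)})\le3C_0r$ for large $n$, so $q^{(k+1)}\in\BB_{r_1}$. Thus~\eqref{eq:rec} holds for all $k<2m$.

\smallskip\noindent{\bf Step 2: the free energy becomes exponentially small.}
Since $1-\rho_\eps\ge(1-\eps)\iota/(s+\Lambda)$, we have $\rho_\eps^m\le e^{-c_3n}$ uniformly in $s$. By~\eqref{eq:rec}, $W_2(q^{(m)},\hq)$ and all $\|E_k\|_2$ with $m\le k<2m$ are at most $e^{-c_4n}$. Average~\eqref{eq:energy} over these $k$. The Wasserstein terms telescope, the free energy is nonincreasing, and $m\ge s$ for large $n$. Therefore
\[
\cF_n(q^{(2m)})-\cF_n(\hq)\le2Le^{-c_4n}+\frac s{2m}W_2^2(q^{(m)},\hq)\le e^{-c_5n}.
\]

\noindent{\bf Step 3: all later iterations.}
For $k\ge2m$, \eqref{eq:descent} gives $\cF_n(q^{(k)})-\cF_n(\hq)\le e^{-c_5n}$. Hence $q^{(k)}\in\BB_{r_1}$ by Lemma~\ref{lem:basic}(ii). The second inequality in~\eqref{eq:descent} and the minimality of $\hq$ give
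\[
\KL\big(q^{(k)}\,\|\,\Gamma q^{(k)}\big)\le n\,e^{-c_5n}.
\]
Pinsker's inequality and Lemma~\ref{lem:basic}(iii) now yield $q^{(k)}(B_a^c)\le e^{-c_6n}$ for all $k\ge2m$. By Lemma~\ref{lem:step}(i), \eqref{eq:rec} therefore holds for every $k$, after decreasing $c_2$. Iterating it gives $N(q^{(k)})\le\max\{\rho_\eps^kN(q^{(0)}),e^{-c_2n}\}$. Since $W_2(\cdot,\hq)\le N\le C_0W_2(\cdot,\hq)$, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:basin}}
In case (a), let $\theta^k$ be the proximal EM sequence and $\cK_0=\{\theta^0\}$. In case (b), let $\theta^k=\ts$ for all $k$ and $\cK_0=\Theta$. In both cases $\Prox_s(\theta^k;\theta^k)=\{\theta^{k+1}\}$. Define $\cK_{k+1}=\bigcup_{x\in\cK_k}\Prox_s(x;\theta^k)$.

We claim that $\cK_k$ shrinks to $\{\ts\}$. In case (a) this is the hypothesis. In case (b), the function $e(x)=\min_y\{U_\ast(y)+\frac s2\|x-y\|^2\}$ satisfies $e(x)<U_\ast(x)$ for $x\ne\ts$. The numbers $M_k=\max_{\cK_k}U_\ast$ obey
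\[
M_{k+1}\le\max\{e(x):U_\ast(x)\le M_k\}\le M_k .
\]
By compactness, their limit $M$ satisfies $M\le\max\{e(x):U_\ast(x)\le M\}$. This forces $M=0$ and proves the claim.

Let $r_\ast$ be the radius in Theorem~\ref{thm:main}, and choose $k_0$ with $\cK_{k_0}\subset B_{r_\ast/2}$. Put $u_{k_0}=r_\ast/2$. Choose $u_{k_0-1},\dots,u_0$ successively, using Lemma~\ref{lem:track}(i) for $\cK_k$ and Lemma~\ref{lem:track}(iii) for $\theta^k$, and take $r=u_0$. Then w.h.p., for $k\le k_0$,
\[
W_2(q^{(k)},\delta_{\theta^k})\le u_k,\qquad q^{(k)}\big(\dist(\cdot,\cK_k)>u_k\big)\le ke^{-cn}.
\]
So $q^{(k_0)}$ has exponentially small mass outside $B_{r_\ast}$. Theorem~\ref{thm:main}, started from $q^{(k_0)}$, gives the result with $C=C_0R\rho_\eps^{-k_0}$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
(a) We have $\Prox_s(\ts;\ts)=\{\ts\}$. By compactness, all points of $\Prox_s(\theta;\theta)$ tend to $\ts$ as $\theta\to\ts$. For $\theta$ near $\ts$ they are therefore interior points and solve
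\[
\nabla U(y;\delta_\theta)+s(y-\theta)=0 .
\]
The left side is continuously differentiable. Its derivative in $y$ is $s+\nabla^2U(y;\delta_\theta)$. Its derivative in $\theta$ is $-s-S(y,\theta;\delta_\theta)$, by the computation in Lemma~\ref{lem:basic}(iv). By the implicit function theorem, $\Prox_s(\theta;\theta)$ is a single point $M(\theta)$ near $\ts$, and
\[
\nabla M(\ts)=(s+I_C)^{-1}(s+I_S).
\]
Fix $k$ and a small $t>0$, and work on the almost sure event $\Xi_n\to0$. Lemma~\ref{lem:track}(iii), applied $k$ times, shows that $q^{(k)}\to\delta_{M^k(\ts+tu)}$ in $W_2$. Lemma~\ref{lem:basic}(ii) shows that $\hq\to\delta_{\ts}$. The ratio in the theorem thus tends to $\|M^k(\ts+tu)-\ts\|/t$ as $n\to\infty$. By the chain rule, this tends to $\rho^k$ as $t\downarrow0$.

\smallskip
(b) Let $B^\dagger$ be a closed ball of radius $u$ around $\theta^\dagger$ that lies in the interior of $\Theta$, excludes $\ts$, and on which $\nabla^2U_\ast\succ0$. Fix $s>2U_\ast(\theta^\dagger)/u^2$. Then $\Prox_s(\theta^\dagger;\ts)=\{\theta^\dagger\}$. For small $\eta>0$, consider
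\[
\cS=\{x\in B^\dagger:U_\ast(x)\le U_\ast(\theta^\dagger)+\eta\}.
\]
For every $x\in\cS$, both $x$ and the set $\Prox_s(x;\ts)$ lie in the interior of $B^\dagger$. Since $\theta^\dagger$ is the only critical point in $B^\dagger$, each $y\in\Prox_s(x;\ts)$ satisfies $U_\ast(y)<U_\ast(\theta^\dagger)+\eta$. So $y$ lies in the interior of $\cS$. By Lemma~\ref{lem:track}(ii), there are $r,c'>0$ such that w.h.p.
\begin{equation}\label{eq:trap}
q^+(\cS)\ge q(\cS)-e^{-c'n}\qquad\text{for all }q\in\BB_r .
\end{equation}

Let $\nu$ be uniform on $\cS$. The bound $W_2(q^{(0)},\hq)\le R\sqrt\alpha$ is immediate. By~\eqref{eq:major}, the identity $\hq=\Gamma\hq$, and the convexity of the KL divergence,
\[
\cF_n(q^{(0)})-\cF_n(\hq)\le\frac1n\KL(q^{(0)}\,\|\,\hq)\le\frac\alpha n\KL(\nu\,\|\,\hq)\le\alpha\Big(LR+\frac1n\log\frac{|\Theta|}{|\cS|}\Big).
\]
If $\alpha_0$ is small, \eqref{eq:descent} and Lemma~\ref{lem:basic}(ii) keep all iterates in $\BB_r$. Then~\eqref{eq:trap} gives $q^{(k)}(\cS)\ge\alpha-ke^{-c'n}$.

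Choose a ball $B_{a'}$ at distance $u_0>0$ from $\cS$. By Lemma~\ref{lem:basic}(iii), $\hq(B_{a'}^c)\le e^{-c''n}$. Any coupling of $q^{(k)}$ and $\hq$ must therefore move a mass of at least $\alpha-ke^{-c'n}-e^{-c''n}$ from $\cS$ to $B_{a'}$. Take $0<b<\min\{c'/2,c''\}$. For large $n$, $k\le e^{bn}$ and $\alpha\ge e^{-bn}$, this mass is at least $\alpha/2$. Hence $W_2^2(q^{(k)},\hq)\ge u_0^2\alpha/2$.\qed

\end{document}
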